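\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,bm}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{result}{Result}

\begin{document}
\title{Learning with the fewest punishments in a layered neural net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A layered net of binary threshold neurons is studied that is told only
whether its output pattern, as a whole, is right or wrong. The hidden layer
supplies a fixed representation, and each input is repeated until the right
output has been found.

A local rule with Hebbian reward and Anti--Hebbian punishment is constructed
that fails at most $\sum_i 2^{i-1}d_i$ times, where $d_i$ is the perceptron
mistake bound of output neuron $i$. For integer bounds
$d_1\ge\dots\ge d_N$ this is exactly the smallest worst--case number of
failures of any deterministic learner, and randomization can gain at most a
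factor two. It is smaller by at least a factor $N$ than the bounds that
follow from earlier work on right/wrong feedback.

The rule of Bedaux and van Leeuwen is found to reach the optimal order as
well, for linearly independent hidden patterns, if its punishments are given
exponential noise and geometrically graded rates. Its search statistics are
obtained exactly. For both rules the performance stays bounded away from zero
when the number of random relations is proportional to the number of hidden
neurons. Non--zero thresholds are allowed, and no dilution is needed.
\end{abstract}
\maketitle

\section{\label{intro}Introduction}
This article is concerned with the number of times a neural net must be
punished before it has learned a set of input--output relations. The only
feedback is one global bit, and a synapse may use only what is available at
its own location. We want to know how much this locality costs in comparison
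with a learner that is free of all biological restrictions.

The question comes from a line of work begun by Alstr{\o}m and Stassinopoulos
\cite{alstrom} and by Chialvo and Bak \cite{bak}, who controlled the activity
by moving the thresholds or by letting a fixed number of neurons fire. Bosman
et al.\ \cite{bosman} added the Hebbian term of Heerema and van Leeuwen
\cite{heerema}. Bedaux and van Leeuwen \cite{bedaux} removed the external
control. From four biological assumptions they deduced that reward must be
Hebbian and punishment Anti--Hebbian, and they proposed an explicit rule. In
their simulations it searched about as fast as random guessing and learned
small sets of relations, but with non--zero thresholds it worked well only in
a diluted net. They gave no proof of convergence. For the related rule of
Barto and Anandan \cite{barto}, Mehlig \cite{mehlig} notes the absence of a
general proof when there is more than one output neuron.

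In machine learning the same feedback is called bandit feedback
\cite{kakade}. Let there be $N$ output neurons, and let $d_i$ be the classical
bound \cite{novikoff} on the mistakes of neuron $i$ if it had a teacher of its
own. The general results of Daniely and Helbertal \cite{daniely} and of Filmus
et al.\ \cite{filmus}, and the recent policy gradient method of
Mousavi-Hosseini and Erdogdu \cite{mousavi}, lead to a number of failures of
order $2^N\sum_i d_i$, in some cases with additional logarithms. In effect,
every mistake of every neuron is charged a search through all output patterns.

After defining the model in section \ref{model}, we show in section
\ref{optimal} that this charge is too high. If the neurons react to punishment
on time scales $1,2,4,\dots$, a mistake of neuron $i$ costs $2^{i-1}$
failures. We realize this by a rule of the form derived in \cite{bedaux}, and
prove that the total, $\sum_i2^{i-1}d_i$, cannot be improved. This is our main
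result. For neurons of equal difficulty $d$ the optimum is $(2^N-1)d$.

That rule relies on precise arithmetic. In section \ref{noisy} we therefore
return to the simple rule of \cite{bedaux}, solve its search exactly for a
particular noise, and show that graded punishment rates bring it within a
constant factor of the optimum. In section \ref{evaluating} both rules are
evaluated for random targets and for explicit hidden layers. Conclusions and
an outlook follow in sections \ref{conclusions} and \ref{outlook}. All results
are analytical.

\section{\label{model}Modeling the task}

\subsection{The network}
The net is feed--forward, with an input layer, $N_\text{H}$ hidden neurons and
$N$ output neurons. Input $\mu$ ($\mu=1,\dots,p$) evokes a hidden pattern
$\vec y^\mu\in\{0,1\}^{N_\text{H}}$. In contrast to \cite{bedaux}, we keep
these patterns fixed during learning. Output neuron $i$ has weights
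$\vec w_i$, a fixed threshold $\theta_i$, and the excess potential
\begin{equation}
u_i=\vec w_i\cdot\vec y-\theta_i .
\end{equation}
Its state is $x_i=1$ if $u_i>0$ and $x_i=0$ otherwise. The net may be diluted
or fully connected; when neuron $i$ is discussed, all vectors are restricted
to its afferents. We write $K=\|\vec y\|^2\ge1$ for the number of its active
afferents and $\hat K$ for the maximum of $K$ over the $p$ patterns.

\subsection{Presenting the relations}
Input $\mu$ has the target $\vec\xi^\mu\in\{0,1\}^N$, and we put
$s_i^\mu=2\xi_i^\mu-1$. A trial is rewarded ($r=1$) if $\vec x=\vec\xi^\mu$ and
punished ($r=0$) otherwise. As in \cite{bedaux}, the input is held until a
trial is rewarded. We call such a run of trials a \emph{presentation}. The
presentations may come in any order and may go on forever. The total number of
punished trials is denoted by $F$. If $F$ is finite and the relations are
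presented in rounds, then from some round on all of them are recalled at the
first attempt.

\subsection{Difficulty of a task}
For a weight vector $\vec w^*$ write $u^{*\mu}=\vec w^*\cdot\vec y^\mu-\theta_i$.
We measure the difficulty of the task of neuron $i$ by the distance from its
initial weights to a solution:
\begin{align}
d_i&=\min\left\{\|\vec w^*-\vec w_i(0)\|^2/\hat K\;:\;
 s_i^\mu u^{*\mu}\ge\hat K-\tfrac12\text{ for all }\mu\right\},\label{d}\\
D_i&=\min\left\{\hat K\|\vec w^*-\vec w_i(0)\|^2/\kappa^2\;:\;
 s_i^\mu u^{*\mu}=\kappa\text{ for all }\mu\right\},\label{D}
\end{align}
where $\kappa>0$ is a margin parameter. For $\kappa=\hat K$ we have
$d_i\le D_i$.

Definition (\ref{d}) is used with units in which the initial weights are
integers and the thresholds are half--integers. For zero initial weights and a
non--zero threshold this is only a choice of unit, and the unit can be taken
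as small as we like. A sufficiently small unit makes $d_i$ finite for any task
that the neuron can realize. In the classical case $\vec w_i(0)=0$,
$\theta_i=\frac12$, let a unit vector $\vec e$ satisfy
$s_i^\mu\,\vec e\cdot\vec y^\mu\ge\gamma>0$. Then
$\vec w^*=\hat K\vec e/\gamma$ gives
\begin{equation}\label{novikoff}
d_i\le\hat K/\gamma^2 ,
\end{equation}
and the right--hand side is Novikoff's bound for the perceptron
\cite{novikoff}.

If the hidden patterns are linearly independent, with Gram matrix
$G_{\mu\nu}=\vec y^\mu\cdot\vec y^\nu$, the least--norm solution of the
equations in (\ref{D}) gives
\begin{equation}\label{gram}
D_i=\hat K\,\vec b^{T}G^{-1}\vec b,\qquad b^\mu=s_i^\mu-u_i^\mu(0)/\kappa .
\end{equation}

\section{\label{optimal}Constructing an optimal rule}

\subsection{Admissible rules}
The four assumptions of \cite{bedaux} lead to the form
\begin{equation}\label{class}
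\Delta w_{ij}=(2r-1)\,\varepsilon_{ij}\,(2x_i-1)\,y_j,\qquad
\varepsilon_{ij}\ge0,
\end{equation}
where $\varepsilon_{ij}$ is a function of $r$, of $w_{ij}$, and of the state,
potential and threshold of neuron $i$. We specify a rule by the change
$\Delta u_i$, which is shared equally by the active synapses:
\begin{equation}\label{share}
\Delta w_{ij}=\Delta u_i\,y_j/K .
\end{equation}
The sign condition in (\ref{class}) then says that reward moves $u_i$ away
from zero and punishment moves it towards or across zero. If $K$ is the same
for all patterns, it is just a constant of the rule. Otherwise we suppose that
a neuron senses how many of its own afferents are active; in \cite{bedaux} the
average of this number is used instead.

During one presentation all changes of $\vec w_i$ are parallel to $\vec y$.
Let the presentation take $\vec w$ to $\vec w'$, and $u$ to $u'$. Since the
component of $\vec w-\vec w^*$ along $\vec y$ is $(u-u^*)/\sqrt K$, we have
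\begin{equation}\label{pyth}
\|\vec w-\vec w^*\|^2-\|\vec w'-\vec w^*\|^2
=\frac{(u-u^*)^2-(u'-u^*)^2}{K}
\end{equation}
for every $\vec w^*$.

\subsection{Searching without forgetting}
A search must also flip neurons that were right, and this should not destroy
what they have stored. We therefore use a flip that undoes itself, a lattice
version of the reflection step of Motzkin and Schoenberg \cite{motzkin}. Write
a half--integer as $z=qK+c$ with $q$ an integer and
$\frac12\le c\le K-\frac12$, and define
\begin{equation}
\Phi(z)=(-q-1)K+c .
\end{equation}
The map $\Phi$ reverses the sign of $z$, and
\begin{equation}\label{phi}
\Phi(\Phi(z))=z,\qquad \Phi(z)-z=-(2q+1)K,\qquad |\Phi(z)+z|\le K-1 .
\end{equation}

Put $\delta=2^{-N-3}$. The potentials will always have the form
\begin{equation}\label{zt}
u_i=z-t\,\delta\,\mathrm{sgn}\,z,\qquad t\in\{0,1,\dots,2^{N+2}-1\},
\end{equation}
with $z$ a half--integer. Since $t\delta<\frac12$, the numbers $u_i$ and $z$
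have the same sign, and both $z$ and $t$ can be read off from $u_i$. The rule
is
\begin{equation}\label{rule1}
\begin{array}{ll}
r=0:\quad&(z,t)\to(z,t+1)\quad\text{or}\quad(z,t)\to(\Phi(z),t+1),\\[2pt]
r=1:&(z,t)\to(z,0).
\end{array}
\end{equation}
The choice in the first line is a fixed function of $i$, $t$ and $x_i$, which
we call the \emph{schedule} of neuron $i$. Our schedules end every
presentation within the range of $t$ in (\ref{zt}). Punishment moves $u_i$
towards or across zero and reward moves it away, so the rule has the form
(\ref{class}).

Let a presentation start with integer weights. Then $t=0$ at the start, and
$t$ counts the failures in this presentation. A neuron that starts in the
right state has flipped an even number of times when the reward arrives. By
(\ref{phi}), its weights return exactly to their old values. A neuron that
starts in the wrong state ends with $u'=\Phi(u)$, so each of its active
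weights has changed by the integer $-(2q+1)$. The next presentation therefore
starts with integer weights again.

For the wrong neuron, with target sign $s$, we have $s(u'-u)\ge K$. Take for
$\vec w^*$ the minimizer in (\ref{d}). The right--hand side of (\ref{pyth}) is
then
\begin{equation}
\frac{s(u'-u)}{K}\,\bigl[2su^*-s(u+u')\bigr]\ge(2\hat K-1)-(K-1)\ge\hat K .
\end{equation}
The squared distance to $\vec w^*$ starts at $\hat Kd_i$ and cannot become
negative. Hence the number $\nu_i$ of presentations at whose start neuron $i$
is wrong satisfies
\begin{equation}\label{nu}
\nu_i\le\lfloor d_i\rfloor .
\end{equation}

The hidden neurons may obey (\ref{rule1}) as well, in the same kind of units,
with a schedule that never flips. Their states then stay fixed and each reward
restores their weights, so that one rule can govern the whole net.

\subsection{Grading the time scales}
Let neuron $i$ flip whenever the new value of $t$ is a multiple of $2^{i-1}$.
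After $t$ failures it differs from its initial state precisely if the $i$--th
binary digit of $t$ is one. The layer thus acts as a binary counter, and the
target appears at
\begin{equation}
t=\sum_{i\text{ initially wrong}}2^{i-1}.
\end{equation}
Summing over the presentations and using (\ref{nu}), we arrive at the first
half of our main conclusion.

\begin{result}\label{r1}
With the counting schedule, the rule (\ref{rule1}) satisfies, for every order
of presentation,
\begin{equation}\label{main}
F=\sum_{i=1}^N2^{i-1}\nu_i\le\sum_{i=1}^N2^{i-1}\lfloor d_i\rfloor .
\end{equation}
\end{result}

The bound is smallest if the most difficult neurons are the fastest. Without
any knowledge of the difficulties, a random numbering of the neurons gives
$\E F\le(2^N-1)N^{-1}\sum_id_i$.

\subsection{Bounding an arbitrary learner}
Now consider any learner that sees the inputs and the signal $r$, with no
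restriction on its memory or internal structure. Fix integers
$n_1\ge\dots\ge n_N\ge0$. Take $p=n_1$ patterns, where in $\vec y^\mu$ only
hidden neuron $\mu$ is active, and let $\vec w_i(0)=0$, $\theta_i=\frac12$.
Let $\xi_i^\mu$ be arbitrary for $\mu\le n_i$ and zero for $\mu>n_i$. The
weights $w^*_{i\mu}=\xi_i^\mu$ show that $d_i\le n_i$ for all these tasks.

Relation $\mu$ has $2^{m_\mu}$ possible targets, where
$m_\mu=\#\{i:n_i\ge\mu\}$, whatever the other targets are. A failure excludes
at most one of them. Against a deterministic learner, choose each target in
turn as the candidate that it would try last. This forces at least
\begin{equation}
\sum_\mu(2^{m_\mu}-1)=\sum_\mu\sum_{i\le m_\mu}2^{i-1}=\sum_i2^{i-1}n_i
\end{equation}
failures. Against a randomized learner, draw the targets independently and
uniformly. On average half of the other candidates are tried before the
target, so the mean number of failures is at least half as large. The same
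then holds for at least one task.

If all $n_i$ equal $n$, the argument also works for $n$ disjoint patterns with
any common $K$. The weights $w^*_{ij}=s_i^\mu$ on the support of $\vec y^\mu$
give $d_i\le n$ and the margin $\gamma=\sqrt{K/n}$. With $\theta_i=0$ the same
tasks have $D_i=n$. This completes the main conclusion.

\begin{result}\label{r2}
On the tasks with $d_i\le n_i$, where $n_1\ge\dots\ge n_N$ are integers, the
smallest worst--case number of failures of a deterministic learner is exactly
$\sum_i2^{i-1}n_i$, and the rule (\ref{rule1}) attains it. In particular, for
$N$ perceptrons with margin $\gamma$ on patterns with $K$ active neurons, and
$N_\text{H}\ge K\lfloor K/\gamma^2\rfloor$, the optimum is
\begin{equation}
(2^N-1)\lfloor K/\gamma^2\rfloor .
\end{equation}
A randomized learner has at least half as many expected failures in the worst
case. On the tasks with all $D_i\le D$ it has at least
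$\frac12(2^N-1)\lfloor D\rfloor$.
\end{result}

\subsection{Adapting to sparse targets}
In \cite{bedaux} each target has a given number $k$ of active neurons, and it
is then wasteful to count through all $2^N$ patterns. Let the targets lie in a
known set $Y$, and let $Y_m$ be the set of their restrictions to the first $m$
neurons.

Divide the search into stages $j=0,1,\dots$, where stage $j$ consists of the
$2^j$ trials with $2^j\le t<2^{j+1}$. Let $m(j)$ be the largest $m\le N$ with
$|Y_m|\le2^j$. In stage $j$ the first $m(j)$ neurons run through $Y_{m(j)}$ in
a fixed order, and the others stay in their initial states. This is a
schedule, since a neuron flips when $x_i$ differs from the state prescribed
for the next $t$.

If $m$ is the highest initially wrong neuron, the target has appeared by the
end of stage $\lceil\log_2|Y_m|\rceil$, that is, after fewer than $4|Y_m|$
failures. With (\ref{nu}) we obtain
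\begin{equation}\label{sparse}
F\le4\sum_i|Y_i|\,d_i .
\end{equation}
Let $Y$ consist of the patterns with $k=\alpha N$ active neurons, $0<k<N$.
Counting the restrictions by their numbers of ones and zeros gives
\begin{equation}\label{prefix}
\sum_{i=0}^N|Y_i|=\sum_{l\le k}\;\sum_{l'\le N-k}\binom{l+l'}{l}
=\binom{N+2}{k+1}-1\le\frac{1}{\alpha(1-\alpha)}\binom Nk .
\end{equation}
The last step follows from $(3N+2)k(N-k)\le N^2(N+1)$, which holds because
$k(N-k)\le N^2/4$.

\section{\label{noisy}Effect of a noisy Anti--Hebbian component}
We now turn to the rule
\begin{equation}\label{rule2}
\begin{array}{ll}
r=0:\quad&\Delta u_i=-\kappa\rho_iZ\,(x_i-\alpha),\\[2pt]
r=1:&\Delta u_i=\kappa(2x_i-1)-u_i .
\end{array}
\end{equation}
For $Z=1$ these are the two formulas of \cite{bedaux}, with unit learning
rate. We replace the Gaussian synaptic noise used there by a factor $Z$ that
is exponentially distributed with mean one, drawn independently for each
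neuron and each punishment. The initial weights and the thresholds are now
arbitrary real numbers. We take $0<\alpha\le\frac12$.

\subsection{Statistics of the search}
Consider one neuron with a fixed input, and let the punishment go on
indefinitely. While silent, the neuron makes upward exponential steps with
mean $m_+=\kappa\rho_i\alpha$. While active, it makes downward ones with mean
$m_-=\kappa\rho_i(1-\alpha)$. This is an oscillating random walk
\cite{kemperman}, and we use only the lack of memory of the exponential law.

Let $\tau_i$ be the number of punishments up to the first change of state.
Until then the distances covered form a Poisson process. Hence $\tau_i-1$ is
Poisson distributed with mean
\begin{equation}\label{lambda}
\lambda_i=\frac{|u_i|}{\kappa\rho_i|x_i-\alpha|},
\end{equation}
where $u_i$ and $x_i$ are the starting values. The overshoot is exponential
and independent of $\tau_i$.

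At time $\tau_i$ the following property therefore holds: given the sequence of
states so far, $|u_i|$ is exponential, with mean $m_+$ if the neuron is active
and $m_-$ if it is silent. Whenever this property holds, the next potential is
distributed as $m_+Z-m_-Z'$, with $Z,Z'$ independent unit exponentials,
\emph{whichever} the present state is. This difference is positive with
probability $m_+/(m_++m_-)=\alpha$. Given its sign, its modulus is again
exponential with mean $m_+$ or $m_-$. The property thus propagates, and we
conclude:

\begin{result}\label{r3}
After time $\tau_i$ the states of neuron $i$ are independent of each other, of
$\tau_i$ and of the other neurons, and equal one with probability $\alpha$.
This holds for all thresholds and all dilutions.
\end{result}

The binomial activity distribution seen in the simulations of \cite{bedaux} is
thus exact for this noise, in any layer whose input is held fixed, once every
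neuron has changed state.

\subsection{Duration of one presentation}
Let $P(\vec\xi)=\alpha^k(1-\alpha)^{N-k}$ for a pattern with $k$ active
neurons, and let $0<P\le P(\vec\xi^\mu)$ for all $\mu$. We grade the rates
according to
\begin{equation}\label{rates}
T_i:=\frac1{\rho_i}=\frac{\beta g^{N-i}}{P},\qquad g=\sqrt{1-\alpha},
\end{equation}
where the constant $\beta>0$ is such that
\begin{equation}\label{cond}
T_1\ge2\alpha(N+1).
\end{equation}
From $P\le g^{2N}$ and $1-g\ge\alpha/2$ we get
\begin{equation}\label{Tfacts}
T_1\ge\frac{\beta}{\sqrt P},\qquad\sum_iT_i\le\frac{2\beta}{\alpha P}.
\end{equation}
Condition (\ref{cond}) always holds for $\beta\ge3$, since
$T_1\ge\beta e^{\alpha N/2}\ge\beta e\alpha N/2$.

Let $f$ be the number of failures in one presentation. At its start define
\begin{equation}
e_i=\max(0,\,1-s_iu_i/\kappa),\qquad W=\sum_iT_ie_i^2,\qquad L=W/\alpha .
\end{equation}
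If no neuron is wrong, $f=0$ and the bounds (\ref{fa}) and (\ref{fb}) below
are trivial. A wrong neuron has $e_i=1+|u_i|/\kappa$, so that $e_i^2\ge1$ and
$e_i^2\ge4|u_i|/\kappa$. We may therefore suppose
\begin{equation}\label{Lfacts}
L\ge T_1/\alpha\ge2N+2,\qquad L^2\ge\beta^2/(\alpha^2P).
\end{equation}
Let $A$ be the largest $\tau_i$ of an initially wrong neuron, and $B$ the sum
of $\tau_i-1$ over these neurons. Then $A\le1+B$, and by (\ref{lambda}) $B$ is
Poisson distributed with mean at most $L/4$.

We condition on all $\tau_i$ and label a trial by the number $t$ of preceding
failures. Call $t$ \emph{blocked} if $t=\tau_i$ for an initially right neuron.
There are at most $N-1$ blocked trials. In an unblocked trial $t\ge A$, every
neuron with $\tau_i\ge t$ is right, and the others guess as in Result
\ref{r3}. These trials therefore succeed independently, with probabilities at
least
\begin{equation}\label{hazard}
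P\,(1-\alpha)^{-\#\{i:\,\tau_i>t\}}\ge P .
\end{equation}
Consequently, for any integer $t_0\ge A$ determined by the $\tau_i$,
\begin{equation}\label{restart}
\E f\le\E t_0+N-1+(1/P-1)\Pr(f\ge t_0).
\end{equation}
The choice $t_0=A$ gives a first estimate,
\begin{equation}\label{fa}
\E f+1\le\frac1P+N+\frac{W}{4\alpha}.
\end{equation}

For small $W$ we need more, namely that the slow neurons stay out of the
search. Let $S=\{i:T_i\ge8L\}$. Neuron 1 is not in $S$, so
$T_{N-|S|}<8L$, which means
\begin{equation}\label{gain}
(1-\alpha)^{-|S|}=g^{-2|S|}>\left(\frac{\beta}{8LP}\right)^2 .
\end{equation}
For $i\in S$ we have $e_i^2\le W/T_i\le\frac1{16}$. Such a neuron is initially
right, and $\lambda_i\ge T_i/2\ge4L$.

Let $\Gamma$ be the event that $A\le L$ and that $\tau_i>2L$ for all $i\in S$.
Chebyshev's inequality gives
\begin{equation}
\Pr(A>L)\le\Pr(B-\E B>L/2)\le\frac1L,\qquad
\Pr(\tau_i\le2L)\le\frac4{\lambda_i}\le\frac8{T_i}\quad(i\in S).
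\end{equation}
The geometric sum $\sum_{i\in S}1/T_i$ is at most $1/(4\alpha L)$. With
(\ref{Lfacts}) it follows that
\begin{equation}
1-\Pr(\Gamma)\le\frac3{\alpha L}\le\frac{2LP}{\beta^2}.
\end{equation}
On $\Gamma$, the interval $[L,2L]$ contains at least $L-N\ge L/2$ unblocked
trials. By (\ref{hazard}) and (\ref{gain}), each succeeds with probability at
least $\beta^2/(64L^2P)$. Using $e^{-z}\le1/(ez)$, the probability that all of
them fail is at most
\begin{equation}
\exp\left(-\frac{\beta^2}{128LP}\right)\le\frac{48LP}{\beta^2}.
\end{equation}
Thus $\Pr(f>2L)\le50LP/\beta^2$. We insert
$t_0=\max(A,\lfloor2L\rfloor+1)\le2L+1+B$ in (\ref{restart}) and use
$N\le L/2$. This gives the second estimate,
\begin{equation}\label{fb}
\E f\le\left(3+\frac{50}{\beta^2}\right)\frac W\alpha .
\end{equation}

\subsection{Summing over the presentations}
The reward in (\ref{rule2}) sets $u_i'=\kappa s_i$, regardless of what
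happened during the search. A whole presentation is therefore one projection
step of Kaczmarz \cite{kaczmarz}. With the minimizer of (\ref{D}) we have
$u'=u^*$ in (\ref{pyth}), so the squared distance to $\vec w^*$ drops by at
least $\kappa^2e_i^2/\hat K$. Hence
\begin{equation}\label{budget}
\sum_{\text{presentations}}e_i^2\le D_i .
\end{equation}
We apply (\ref{fb}) to each presentation, conditionally on the past, and sum
with the help of (\ref{budget}) and (\ref{Tfacts}).

\begin{result}\label{r4}
With the rates (\ref{rates}), subject to (\ref{cond}), the rule (\ref{rule2})
satisfies, for every order of presentation,
\begin{equation}\label{total}
\E F\le\frac1\alpha\left(3+\frac{50}{\beta^2}\right)\sum_iT_iD_i .
\end{equation}
For $\beta=4$ and $D=\max_iD_i$ this gives $\E F\le49D/(\alpha^2P)$. For
$\alpha=\frac12$, $P=2^{-N}$ and $D\ge1$ the bound is within an absolute
constant factor of the lower bound of Result \ref{r2}.
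\end{result}

The Hebbian formula of \cite{bedaux} leaves the class (\ref{class}) when
$|u_i|>\kappa$, because it then lowers $|u_i|$. This is cured by omitting the
reward step in that case. For an undiluted net with $\beta=4$ and
$P\le\alpha$, the only consequence is that 49 becomes 50.

To see this, note that a neuron that never flips still has
$(u-u^*)^2-(u'-u^*)^2\ge\kappa^2e_i^2$. A neuron that has flipped ends the
search with $|u_i|/\kappa$ exponential with mean at most $\rho_i$. It falls
short of this inequality by at most $2\kappa^2\rho_i^2e^{-1/\rho_i}$ on
average. After weighting with $T_i/\kappa^2$, and using $T_1^2\ge16/\alpha$,
the shortfall in a presentation with a wrong neuron is at most
$4e^{-T_1}/(\alpha T_1)\le T_1/50\le W/50$. The expected sum of all $W$ is
therefore at most $\frac{50}{49}\sum_iT_iD_i$.

\section{\label{evaluating}Evaluating the full learning rules}

\subsection{Performance for random targets}
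In \cite{bedaux} the learning time is compared with
$M_a=\sum_\mu1/P(\vec\xi^\mu)$, the mean time needed to hit each target once
by independent guessing. Since $M_a$ counts one success per relation, we
define the performance as
\begin{equation}
R=\frac{M_a}{p+\E F}.
\end{equation}
A net with $R=1$ is called ideal in \cite{bedaux}. One may also wish to count
the rewarded rehearsals up to the end of the first faultless round. By
(\ref{nu}) and (\ref{budget}) these add at most $p\sum_id_i$ or $p\sum_iD_i$
trials, which is negligible if the sum is small compared with $M_a/p$.

Let the net be undiluted and the hidden patterns linearly independent. Let the
targets be independent of each other and of the order of presentation. We draw
them uniformly, either from all patterns ($\alpha=\frac12$) or from those with
$k=\alpha N$ active neurons. Then all $P(\vec\xi^\mu)$ have a common value $P$,
and $s_i^\mu$ has variance $\sigma^2=4\alpha(1-\alpha)$. By (\ref{gram}),
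\begin{equation}\label{Lambda}
\E D_i\le\sigma^2p\Lambda,\qquad
\Lambda:=\frac{\hat K}p\,\mathrm{tr}\,G^{-1}
+\max_i\frac{\hat K}{\sigma^2p}(\E\vec b)^TG^{-1}(\E\vec b).
\end{equation}
The number $\Lambda$ measures the interference between the patterns. It is at
least one, because $(G^{-1})_{\mu\mu}\ge1/G_{\mu\mu}$.

For the rule (\ref{rule1}) we take $\kappa=\hat K$, so that $d_i\le D_i$. For
unrestricted targets, (\ref{main}) gives $\E F\le(2^N-1)p\Lambda$, and hence
\begin{equation}\label{R1}
R\ge1/\Lambda .
\end{equation}
For targets with $k$ active neurons, (\ref{sparse}) and (\ref{prefix}) give
\begin{equation}\label{R1s}
\E F\le16\,\Lambda\,p\binom Nk ,\qquad R\ge\frac1{17\Lambda}.
\end{equation}
Every learner fails on average at least $\frac12p\,[\binom Nk-1]$ times in the
first presentations alone. So (\ref{R1s}) is optimal up to a factor of order
$\Lambda$, uniformly in $k$, $N$ and $p$.

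For the rule (\ref{rule2}) with $\beta=4$, equation (\ref{total}) gives
$\E F\le196\,p\Lambda/(\alpha P)$, and hence
\begin{equation}\label{R2}
R\ge\frac{\alpha}{200\Lambda}.
\end{equation}
For weak interference we can say more. At the first presentation of a relation
the potentials are independent of its target, so that
$\E(s_i-u_i/\kappa)^2\ge\sigma^2$. By (\ref{pyth}), the budget (\ref{budget})
also holds with $(s_i-u_i/\kappa)^2$ in place of $e_i^2$. On average at most
$\sigma^2p(\Lambda-1)$ is thus left for all later presentations. Using
(\ref{fa}) for the first presentations and (\ref{fb}) for the later ones, we
find
\begin{equation}
\frac1R\le1+NP+\frac1\alpha\left[2\beta\Lambda
+\left(24\beta+\frac{400}\beta\right)(\Lambda-1)\right].
\end{equation}
For fixed $\alpha$ and $1<\Lambda\le2$, the choice $\beta=\sqrt{\Lambda-1}$
satisfies (\ref{cond}) when $N$ is large, and $NP$ tends to zero. Then
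$1/R\le1+O(\sqrt{\Lambda-1}/\alpha)$. As the interference vanishes, the
guaranteed performance tends to the ideal value, uniformly in $p$.

\subsection{Choosing the hidden layer}
It remains to show that hidden layers with little interference exist. The
estimates in this subsection use standard arguments \cite{taovu,oymak}. We
take $\vec w_i(0)=0$ and keep $\alpha$ fixed and $|\theta_i|/\kappa$ bounded.

\emph{Independent hidden patterns.} Let the $y_j^\mu$ be independent and equal
to one with probability $\alpha_\text{H}\in(0,1)$. This is what independent,
identically distributed input weights produce from non--overlapping inputs of
equal activity. Let $N_\text{H}\to\infty$ with $p/N_\text{H}\to a\in(0,1)$. The
following statements hold with probability tending to one.

All $K$ equal $\alpha_\text{H}N_\text{H}+O(\sqrt{N_\text{H}\ln N_\text{H}})$.
Further, $(G^{-1})_{\mu\mu}=\Delta_\mu^{-2}$, where $\Delta_\mu$ is the
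distance from $\vec y^\mu$ to the span of the other patterns. Given these
other patterns,
$\E\Delta_\mu^2\ge\alpha_\text{H}(1-\alpha_\text{H})(N_\text{H}-p)$. By
Talagrand's inequality \cite{talagrand}, a convex 1--Lipschitz function of
independent variables in $[0,1]$ deviates from its median by more than $z$
with probability at most $4e^{-z^2/4}$. All $\Delta_\mu$ are thus within
$O(\sqrt{\ln N_\text{H}})$ of their conditional root mean squares, which
bounds the first term of (\ref{Lambda}).

In the second term $\E\vec b$ is a bounded multiple of
$\vec1=(1,\dots,1)$. Now $\vec1^TG^{-1}\vec1$ is the least $\|\vec w\|^2$ with
$\vec w\cdot\vec y^\mu=1$ for all $\mu$. The uniform weights
$1/(\alpha_\text{H}N_\text{H})$ have squared norm $O(1/N_\text{H})$ and leave
residuals whose squares sum to $O(\ln N_\text{H})$. Tikhomirov
\cite{tikhomirov} showed that a matrix with independent entries of a fixed
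non--constant law, and with aspect ratio bounded away from one, has smallest
singular value at least a constant times the square root of its larger
dimension, except with exponentially small probability. The residuals can
therefore be removed by a correction of squared norm
$O(\ln N_\text{H}/N_\text{H})$, and the second term tends to zero. We find
\begin{equation}\label{load}
\Lambda\le\frac{1+o(1)}{(1-\alpha_\text{H})(1-a)} .
\end{equation}
By (\ref{R1})--(\ref{R2}), both rules keep a positive performance at every
load $a<1$. For the counting schedule and unrestricted targets,
$R\ge(1-\alpha_\text{H})(1-a)-o(1)$.

\emph{Arbitrary inputs.} Let the inputs be any $p\ge2$ distinct patterns with
$k_\text{I}$ active neurons each. Their overlaps, divided by $k_\text{I}$,
form a positive semidefinite matrix $C$ with unit diagonal and other entries
in $[0,1-1/k_\text{I}]$. Give the hidden neurons independent standard Gaussian
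weights and zero thresholds. Then
\begin{equation}
\E\,y_j^\mu y_j^\nu=\frac14+\frac{\arcsin C_{\mu\nu}}{2\pi}
=\frac14+\frac1{2\pi}\sum_{l\ge0}c_l\,C_{\mu\nu}^{2l+1},\qquad
c_l=\frac{\binom{2l}l}{4^l(2l+1)},
\end{equation}
with $c_l\ge l^{-3/2}/6$ for $l\ge1$. Each entrywise power of $C$ is positive
semidefinite. For $l\ge l_0=\lceil k_\text{I}\ln2p\rceil$ its off--diagonal
entries are at most $1/(2p)$, so its eigenvalues are at least $\frac12$. The
eigenvalues of $\E G/N_\text{H}$ are therefore at least
$h=1/(12\pi\sqrt{l_0})$.

The matrix $G$ is a sum of $N_\text{H}$ independent positive semidefinite
matrices of norm at most $p$. By the matrix Chernoff bound \cite{tropp}, it
has an eigenvalue below $hN_\text{H}/2$ with probability at most
$p\,e^{-hN_\text{H}/(8p)}$. So if $N_\text{H}\ge16h^{-1}p\ln p$, then with
probability at least $1-1/p$
\begin{equation}
D_i\le24\pi\,(1+|\theta_i|/\kappa)^2\,p\sqrt{l_0}
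\end{equation}
for all choices of targets at once. Any $p$ relations on such inputs are thus
learned with $O(2^Np\sqrt{k_\text{I}\ln p})$ failures (on average, for the
noisy rule), by a net with $O(p\,k_\text{I}^{1/2}\ln^{3/2}p)$ hidden neurons.

\subsection{Comparing to other results}
The closest rigorous result is that of Mousavi-Hosseini and Erdogdu
\cite{mousavi}. For $N$ binary outputs produced by a linear autoregressive
model with joint margin $\gamma$, they obtain $2^N/\gamma^2$ expected mistakes
up to logarithms, and show that this order is optimal in their class. Their
class is larger than ours, and their method does not need the input to be held
until success. A layer of neurons with individual margins $\gamma_i$ is the
special case in which $1/\gamma^2$ is of the order of $\sum_iK/\gamma_i^2$.
With $d_i$ standing for $K/\gamma_i^2$, as in (\ref{novikoff}), their bound is
of order $2^N\sum_id_i$. So is the bound for the obvious method in our
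protocol, a full search after each error followed by a perceptron step. For
$d_1\ge\dots\ge d_N$, Chebyshev's sum inequality gives
\begin{equation}
\sum_i2^{i-1}d_i\le\frac{2^N-1}N\sum_id_i ,
\end{equation}
so (\ref{main}) is smaller by at least a factor $N$.

The factor is really lost by a uniform search. Take $Nn$ relations with one
active hidden neuron and one active output neuron each, $n$ for every output,
so that $d_i=n$. A net that starts silent and guesses uniformly after an error
fails about $2^NNn$ times. The counting rule fails $(2^N-1)n$ times.

The linear bound of Beygelzimer et al.\ \cite{beygelzimer} requires each label
to be separated from all others by one hyperplane. This need not hold here,
since an output pattern corresponds to an intersection of $N$ half--spaces.

\section{\label{conclusions}Conclusions}
We determined the smallest worst--case number of failures with which a layer
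of threshold neurons can be trained deterministically from one global bit. It
equals $\sum_i2^{i-1}d_i$, and it is attained by a local rule with Hebbian
reward and Anti--Hebbian punishment. In this sense the restrictions of
\cite{bedaux} cost nothing, provided that the number of active afferents is
constant or is sensed by the neuron.

The gain comes from letting different neurons yield to punishment on different
time scales. The same device turns the explicit rule of \cite{bedaux} into one
with a convergence proof and a failure count of optimal order. Neither rule
needs extremal dynamics. Neither needs dilution, which is thus not a
requirement of non--zero thresholds as such: it can be dispensed with when the
hidden patterns are held fixed.

\section{\label{outlook}Outlook}
Our hidden layer does not adapt its representation to the task. Whether a
slowly changing representation can lower the $d_i$ at an acceptable cost is
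left open, as is the convergence of the rule of \cite{bedaux} with the
parameters simulated there.

The exactly optimal rule reads small changes of the potential accurately. It
should be seen as the limit of what the assumptions allow rather than as a
model of a synapse. The noisy rule has no such clock, but our constants for it
are large, and its proof covers only tasks with finite $D_i$. It would be
interesting to extend it to all separable tasks, and to decide whether a local
rule can gain the factor two that Result \ref{r2} leaves to randomized
learners.

\end{document}
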